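\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Generalized boundary rigidity by stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
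Busch, Liimatainen, Salo and Tzou proved that, near an analytic metric with an ample supply of minimal hypersurfaces, the areas of such hypersurfaces determine a conformal factor with H\"older stability. We give a short self-contained proof. We test the minimal surface transform against explicit oscillatory integrals. Plane waves control the high frequencies, uniformly in the conformal factor, and Gaussian wave packets give injectivity. No calculus of Fourier integral or pseudodifferential operators is needed, and no theorem of analytic microlocal analysis is quoted. In dimension $n+1$ the proof needs $n+2$ parameters for each surface instead of $2n+2$, and $16n+16$ derivatives of the conformal factors instead of $16n^2+72n+39$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The generalized boundary rigidity problem is to recover a Riemannian metric from the areas of its minimal hypersurfaces. In this work we give a simpler proof of the main theorem of \cite{BLST}, which solves the problem for small conformal perturbations of an analytic metric.

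Let $(\tM,g^\circ)$ be a compact analytic Riemannian manifold of dimension $n+1$, $n\geq 2$, and let $M$ be a compact smooth domain in its interior. A \emph{minimal surface} will mean a compact, connected, two-sided, smoothly embedded minimal hypersurface $\Sigma$ whose boundary is nonempty and lies in $\tM\setminus M$. Its stability operator is
\[
Q=-\Delta_\Sigma+q,\qquad q=-\abs{\mathrm{II}}^2-\mathrm{Ric}(\nu,\nu),
\]
and solutions of $Qv=0$ are called \emph{Jacobi fields}. The surface is \emph{admissible} if $0$ is not a Dirichlet eigenvalue of $Q$. We fix
\[
\gamma\in(0,1),\qquad \sigma=3+\tfrac{n+1}{2}+\gamma,\qquad \ell=16n+16 .
\]

\subsection{Recovering a conformal factor from areas}

Let $\Sigma$ be admissible, with Fermi coordinates $(x,t)$ for $g^\circ$, and let $f_1,\dots,f_N$ be small in $C^{2,\gamma}(\p\Sigma)$. Write $B_1^N$ for the $\ell^1$ unit ball in $\mR^N$. If $z\in B_1^N$ and $\alpha$ is close to $1$ in $C^3(\tM)$, there is a unique small graph $t=u_\alpha(x,z)$ that is minimal for $\alpha g^\circ$ and has boundary value $z_1f_1+\dots+z_Nf_N$. The measurement is
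\begin{equation}\label{eq_F}
\FF(\alpha)(z)=\text{the area of this graph in the metric }\alpha g^\circ .
\end{equation}

\begin{Definition}
$M$ satisfies the \emph{ampleness condition} if for all $y_0\in M$ and $\xi_0\in T^*_{y_0}\tM\setminus 0$ some minimal surface passes through $y_0$ with conormal $\xi_0$.
\end{Definition}

\begin{Theorem}\label{thm_main}
Let $M$ satisfy the ampleness condition, and let $n+2\leq N\leq 2n+2$. There are admissible minimal surfaces $\Sigma_1,\dots,\Sigma_K$ with analytic boundaries, on each $\p\Sigma_j$ linearly independent analytic functions $f_1,\dots,f_N$ with the same $C^{2,\gamma}$ norm $\delta_j$, and constants $C,\eps>0$, such that the corresponding maps \eqref{eq_F} satisfy
\[
\norm{\alpha_1-\alpha_2}_{H^{\sigma}(M)}\leq C\sum_{j=1}^K\norm{\FF_j(\alpha_1)-\FF_j(\alpha_2)}_{L^2(B_1^N)}^{3/4}
\]
whenever $\alpha_1=\alpha_2$ on $\tM\setminus M$ and $\norm{\alpha_i-1}_{C^\ell(\tM)}\leq\eps$ for $i=1,2$.
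\end{Theorem}

The case $N=2n+2$ gives \cite[Theorems 1.2 and 4.2]{BLST}. There the exponent is some $\mu\in(1/2,1)$, ampleness is assumed on a neighborhood of $M$, the number of derivatives is $16n^2+72n+39$, and an a priori Sobolev bound is imposed. As in the proof in \cite[Section 4.7]{BLST}, we measure the distance from $\alpha_i$ to $1$ on $\tM$. (The statement there prints this norm over $M$. But the surfaces leave $M$, and without control outside $M$ the areas need not be defined.)

\subsection*{The minimal surface transform}

The linearization of $\FF$ is the transform
\[
R_\alpha\beta(z)=\int_{\{t=u_\alpha(x,z)\}}\beta\,dS_{g^\circ}.
\]
Theorem \ref{thm_main} will follow from the next estimate, where $R_{j,\alpha}$ is the transform belonging to $\Sigma_j$ and $\Lambda$ is a frequency cutoff.

\begin{Theorem}\label{thm_linear}
Under the assumptions of Theorem \ref{thm_main}, there are surfaces and boundary values of the kind described there such that
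\[
\norm{\beta}_{L^2}\leq C\Lambda^{2n+1}\sum_{j=1}^K\norm{R_{j,\alpha}\beta}_{L^1}+C\Lambda^{-\ell}\norm{\beta}_{H^\ell}
\]
for all $\Lambda\geq 1$, all $\beta\in C^\ell(\tM)$ supported in $M$, and all $\alpha$ in a neighborhood of $1$ in $C^\ell(\tM)$.
\end{Theorem}

\subsection{Earlier work}

The problem is motivated by the AdS/CFT correspondence. In dimension three it has been treated by reduction to Calder\'on type problems \cite{ABN,CLT,CLLT}, and by integral geometry on a three-dimensional family of minimal discs \cite{ALLS}. See \cite{GSUZ} for the linearized problem for tensors.

The proof in \cite{BLST} works in all dimensions. It embeds $\Sigma$ by Jacobi fields, following \cite{GW}, to verify the Bolker condition. The clean composition calculus \cite{Guillemin} then shows that the normal operator of $R_\alpha$ is pseudodifferential, and its full amplitude is computed in order to prove norm continuity in $\alpha$. Injectivity of $R_1$ follows, in the manner of \cite{BQ}, from the analytic wave front set theorem of \cite{MST} and microlocal analytic continuation. The nonlinear step is taken from \cite{SU}. A simplified proof of the theorem of \cite{MST}, based on overdetermined FBI transforms, was recently given in \cite{HS}. For earlier parametrices and perturbation results for Radon transforms over hypersurfaces see \cite{Beylkin,HZ}.

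\subsection{Novelty of the proof}

From \cite{BLST} we keep the plan of linearizing, of producing Jacobi fields by Runge approximation, and of using analyticity only for injectivity at $\alpha=1$. There are three simplifications.

First, the Jacobi fields only have to distinguish one point of $\Sigma$ from the others. This is the Bolker condition at a single covector, as formulated in \cite{MST}. It needs no embedding theorem.

Second, H\"older stability tolerates any fixed loss of derivatives. It is therefore enough to write a localized plane wave as $R_\alpha^*\psi$ plus a small error, with a crude polynomial bound on $\psi$. Ordinary stationary phase does this at high frequencies, and its constants are uniform in $\alpha$. Bounded frequencies are handled by density. The normal operator never appears. In exchange, we do not recover the sharp Sobolev estimate of \cite{BLST} for the linear transform, which the nonlinear theorem does not need.

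Third, injectivity comes from the same phase function with a Gaussian inserted. Testing with wave packets is the idea of \cite{MST}. It produces an FBI transform with an amplitude, which is usually removed by the calculus of analytic symbols \cite{Sjostrand}. We remove it in a few lines with Cauchy's inequality, so that only the leading term of a saddle point integral is needed. The concluding maximum principle argument is the known proof of Kashiwara's watermelon theorem, as used in \cite{DKSU}.

\subsection{Organization}

Section \ref{sec_area} linearizes the area. Section \ref{sec_phase} constructs the families of surfaces and the phase function. Section \ref{sec_stability} proves the two theorems. The appendices contain the routine facts on minimal graphs and on admissibility.

\section{Minimal graphs and linearization of the area}\label{sec_area}

We begin with two facts, proved in Appendices \ref{app_ev} and \ref{app_ift} respectively.

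\begin{Proposition}\label{prop_admissible}
Every minimal surface through a point $y_0\in M$ contains an admissible one through $y_0$ that is a domain with analytic boundary in an analytic hypersurface of $\tM^{\mathrm{int}}$.
\end{Proposition}

From now on $\Sigma$ is such a surface. We use Fermi coordinates $y=(x,t)\in\Sigma\times[-t_0,t_0]$, with $t_0$ so small that $\p\Sigma\times[-t_0,t_0]$ misses $M$. Then $g^\circ=dt^2+g_t$, and the graph of $u$ has $\alpha g^\circ$-area
\[
A_\alpha(u)=\int_\Sigma\alpha(x,u)^{n/2}\,(1+\abs{du}^2_{g_u})^{1/2}\,\abs{g_u}^{1/2}\,dx .
\]
Let $v_1,\dots,v_N$ be linearly independent Jacobi fields with analytic boundary values $f_1,\dots,f_N$. It is convenient not to normalize these, and instead to let $z$ range over
\[
B=\Big\{z\in\mR^N:\ \sum\abs{z_j}\,\norm{f_j}_{C^{2,\gamma}}<\delta\Big\}.
\]
Rescaling each $f_j$ to have norm $\delta$ turns $B$ into $B_1^N$.

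\begin{Proposition}\label{prop_graphs}
Let $\delta$ be small. For $z\in\bar B$ and $\alpha$ near $1$ in $C^3(\tM)$ there is a unique small $u_\alpha(\cdot,z)\in C^{2,\gamma}(\Sigma)$ with boundary value $\sum z_jf_j$ whose graph is minimal for $\alpha g^\circ$. Moreover:
\begin{enumerate}
\item[(a)] $\norm{u_{\alpha_1}(\cdot,z)-u_{\alpha_2}(\cdot,z)}_{C^2}\leq C\norm{\alpha_1-\alpha_2}_{C^3}$;
\item[(b)] $u_\alpha\to u_1$ in $C^{8n+8}(\Sigma\times\bar B)$ as $\alpha\to1$ in $C^\ell(\tM)$;
\item[(c)] $u_1$ is analytic in $\Sigma^{\mathrm{int}}\times B$, with $u_1(\cdot,0)=0$ and $\p_{z_j}u_1(\cdot,0)=v_j$.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{lem_linearize}
Let $\alpha_1,\alpha_2$ be near $1$ in $C^3(\tM)$ and let $\beta=\alpha_1^{n/2}-\alpha_2^{n/2}$. Then
\[
\abs{\FF(\alpha_1)-\FF(\alpha_2)-R_{\alpha_1}\beta}\leq C\norm{\alpha_1-\alpha_2}_{C^3}^2\quad\text{on }B.
\]
\end{Lemma}

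\begin{proof}
We have $R_{\alpha_1}\beta=A_{\alpha_1}(u_{\alpha_1})-A_{\alpha_2}(u_{\alpha_1})$, so the quantity to be estimated is $A_{\alpha_2}(u_{\alpha_1})-A_{\alpha_2}(u_{\alpha_2})$. The two graphs have the same boundary value, and $u_{\alpha_2}$ is critical for $A_{\alpha_2}$. By Taylor's formula the difference is $O(\norm{u_{\alpha_1}-u_{\alpha_2}}_{C^1}^2)$. Now use Proposition \ref{prop_graphs}(a).
\end{proof}

\section{Jacobi fields and the phase function}\label{sec_phase}

\subsection{A family of minimal surfaces for each covector}

The next proof combines the duality argument for Runge approximation \cite{Lax} with general position.

\begin{Lemma}\label{lem_jacobi}
Let $x_0\in\Sigma\cap M$, let $x$ denote analytic coordinates on $\Sigma$ centered at $x_0$, and let $N\geq n+2$. There are linearly independent Jacobi fields with analytic boundary values such that
\begin{align}
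(v_1,\dots,v_N)&=(1,x,0)+O(\abs{x}^2) &&\text{near }x_0,\label{eq_jet}\\
(v_2,\dots,v_N)&\neq0 &&\text{on }(\Sigma\cap M)\setminus\{x_0\}.\label{eq_separate}
\end{align}
\end{Lemma}

\begin{proof}
Let $J$ be the space of Jacobi fields with analytic boundary values. We claim that $v\mapsto(v(x_0),dv(x_0),v(x_1))$ maps $J$ onto $\mR^{n+2}$ for each interior point $x_1\neq x_0$. If not, a distribution $T\neq0$ of order at most one, supported in $\{x_0,x_1\}$, annihilates $J$. By admissibility we can solve $Qh=T$ with $h|_{\p\Sigma}=0$. Green's formula shows that the normal derivative of $h$ is orthogonal to all analytic functions on $\p\Sigma$, so it vanishes. By Holmgren's theorem and interior analyticity, $h=0$ on the connected set $\Sigma\setminus\{x_0,x_1\}$. Thus $h$ is a combination of derivatives of Dirac masses, and $Qh$ is zero or has order at least two. This contradiction proves the claim.

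Choose $v_1\in J$ and $V\in J^{n+1}$, the last component of $V$ being zero, with $v_1=1+O(\abs{x}^2)$ and $V=(x,0)+O(\abs x^2)$. Then $V\neq0$ in a punctured neighborhood of $x_0$. Let $J_0\subset J$ consist of the fields that are $O(\abs{x}^2)$. It has finite codimension, and hence infinite dimension. By the claim and compactness there is $e\in J_0^p$ for some $p$, with $e\not\equiv0$, such that $(V,e)\neq0$ on $(\Sigma\cap M)\setminus\{x_0\}$. The set
\[
\{(x,A)\in\Sigma^{\mathrm{int}}\times\mR^{(n+1)\times p}:\ e(x)\neq0,\ V(x)+Ae(x)=0\}
\]
is a manifold of dimension $(n+1)p-1$, so its projection to the space of matrices has measure zero. Take $A$ outside this projection such that the last component of $Ae$ is not identically zero, and put $(v_2,\dots,v_{n+2})=V+Ae$. This settles the case $N=n+2$. For larger $N$ add further independent elements of $J_0$.
\end{proof}

Given $y_0\in M$ and $\xi_0\neq0$, ampleness and Proposition \ref{prop_admissible} provide a surface $\Sigma$ through $y_0=(x_0,0)$ with conormal $\xi_0$. Take the Jacobi fields of Lemma \ref{lem_jacobi}. They have no common zero on $\Sigma\cap M$. Hence, for small $\delta$ and for $\alpha$ near $1$ in $C^\ell$, we have $\p_zu_\alpha(x,z)\neq0$ whenever $z\in\bar B$ and $(x,u_\alpha(x,z))\in M$. We call the resulting graphs a \emph{family based at $(y_0,\xi_0)$}. Writing
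\[
z=(s,\theta,\eta)\in\mR\times\mR^n\times\mR^{N-n-1},
\]
we obtain from \eqref{eq_jet} that
\begin{equation}\label{eq_normal}
u_1(0,z)=s+O(\abs z^2),\qquad u_1(x,z)=u_1(0,z)+\theta\cdot x+O(\abs x^3+\abs z^3).
\end{equation}

For $y=(x,t)$ let $H_y=\{z\in B: u_\alpha(x,z)=t\}$ be the set of graphs through $y$. It is empty if $y$ is outside the Fermi neighborhood. For $\psi\in C_c(B)$ and continuous $\beta$ supported in $M$, the coarea formula gives
\begin{equation}\label{eq_adjoint}
\begin{gathered}
\int_B\psi\,R_\alpha\beta\,dz=\int_M\beta\,R_\alpha^*\psi\,dV_{g^\circ},\\
R_\alpha^*\psi(y)=\int_{H_y}\psi\,\frac{(1+\abs{d_xu_\alpha}_{g_t}^2)^{1/2}}{\abs{\p_zu_\alpha}}\,dS(z).
\end{gathered}
\end{equation}
Solving $u_\alpha(x,z)=t$ locally for one component of $z$, we see that for fixed $\psi$
\begin{equation}\label{eq_continuity}
R_\alpha^*\psi\to R_1^*\psi\ \text{ in }C(M)\quad\text{as }\alpha\to1\text{ in }C^\ell.
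\end{equation}

\subsection{The phase function}

Let $Y$ be an analytic chart with $Y(y_0)=0$, let $\omega_0\in S^n$, and take a family based at $(y_0,\omega_0\cdot dY)$. Thus $\omega_0\cdot dY=\kappa\,dt$ at $y_0$ for some real $\kappa\neq0$. For $\omega$ near $\omega_0$ we consider two cases.
\begin{enumerate}
\item[(R)] $\varphi=\omega\cdot Y$. Here $\omega$ is real and $\alpha$ is near $1$ in $C^\ell$.
\item[(C)] $\varphi=\omega\cdot Y+\frac i2Y\cdot Y$. Here $\omega$ is complex, $\alpha=1$, and analytic functions are extended holomorphically.
\end{enumerate}
For $(x',z)$ near the origin of $\mR^n\times\mR^N$ define
\[
\Phi(x',z)=\varphi\big(x',u_\alpha(x',z)\big)+\tfrac i2\,\eta\cdot\eta .
\]
Our test functions $\psi(z)$ will be integrals of $e^{i\lambda\Phi}$ in $x'$. By \eqref{eq_adjoint}, $R_\alpha^*\psi(y)$ is then an integral over $\mR^n\times H_y$, which has dimension
\[
d=n+N-1\leq3n+1 .
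\]
Let $\Psi$ be the restriction of $\Phi$ to $\mR^n\times H_y$.

\begin{Lemma}\label{lem_phase}
Each of the following holds for $(x',z)$ in a fixed neighborhood of the origin.
\begin{enumerate}
\item[(i)] Let $(y,\omega,\alpha)$ be near $(y_0,\omega_0,1)$, with $y=(x,t)$. Then $w=(x',\theta,\eta)$ are coordinates on $\mR^n\times H_y$, and $\Psi$ has a nondegenerate critical point $w_*=(x,\theta_*,0)$ with
\[
\Psi(w_*)=\varphi(y),\qquad\abs{\Psi'(w)}\geq c\abs{w-w_*}.
\]
The point $w_*$ tends to $0$ as $(y,\omega,\alpha)\to(y_0,\omega_0,1)$. It is real in case {\rm(R)} and holomorphic in $(y,\omega)$ in case {\rm(C)}.
\item[(ii)] Let $y_1\in\Sigma\cap M$, $y_1\neq y_0$, and let $(y,\omega,\alpha)$ be near $(y_1,\omega_0,1)$. Omitting from $(x',z)$ a suitable component of $(\theta,\eta)$ gives coordinates on $\mR^n\times H_y$, in which $\re(\kappa\,\p_s\Psi)\geq\kappa^2/2$.
\end{enumerate}
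\end{Lemma}

\begin{proof}
(i) By \eqref{eq_normal} we can solve $u_\alpha(x,z)=t$ for $s$. At $(y_0,\omega_0,1)$ this equation is $u_1(0,z)=0$, so that $u_1(x',z)=\theta\cdot x'+O(\abs w^3)$ and
\[
\Psi=\kappa\,\theta\cdot x'+\tfrac12\varphi_{xx}(y_0)x'\cdot x'+\tfrac i2\,\eta\cdot\eta+O(\abs w^3).
\]
The quadratic part is nondegenerate, whatever $\varphi_{xx}$ is. For all values of the parameters we have
\[
\Psi(x,\theta,\eta)=\varphi(y)+\tfrac i2\,\eta\cdot\eta .
\]
Hence $\Psi=\varphi(y)$ and $\p_\theta\Psi=\p_\eta\Psi=0$ at every point $(x,\theta,0)$. Since $\p_\theta\p_{x'}\Psi$ is close to $\kappa I$, the implicit function theorem solves the remaining equation $\p_{x'}\Psi(x,\theta,0)=0$ for $\theta$. This equation is real in case (R) and holomorphic in case (C). The lower bound holds because $\Psi''$ stays close to a fixed invertible matrix.

(ii) By \eqref{eq_separate} we can solve $u_\alpha(x,z)=t$ for a component of $(\theta,\eta)$. For $\omega=\omega_0$ and $\alpha=1$ we have $d\Phi(0)=\kappa\,ds$, and the inequality follows by continuity.
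\end{proof}

In either system of coordinates we write $m$ for the density of the measure in \eqref{eq_adjoint}. Thus $m=(1+\abs{d_xu_\alpha}^2)^{1/2}/\abs{\p_{z_j}u_\alpha}$, where $z_j$ is the omitted variable. It is positive, and it is analytic if $\alpha=1$.

\section{Injectivity and stability}\label{sec_stability}

\subsection{High frequencies}

We use stationary phase in the following form \cite[Theorem 7.7.5]{Hormander}. Let $\Psi\in C^{3k+1}$ on a ball in $\mR^d$ satisfy $\im\Psi\geq0$. Suppose that it has a nondegenerate critical point $w_*$, with $\Psi(w_*)$ real and $\abs{\Psi'(w)}\geq c\abs{w-w_*}$. Then for $h$ supported in a fixed compact subset of the ball,
\begin{equation}\label{eq_sp}
\lambda^{d/2}\int e^{i\lambda\Psi}h\,dw=e^{i\lambda\Psi(w_*)}\sum_{j<k}\lambda^{-j}L_jh+O\big(\lambda^{d/2-k}\norm h_{C^{2k}}\big),
\end{equation}
uniformly when $c$ is fixed and $\Psi$ is bounded in $C^{3k+1}$. Here $L_jh$ is a linear combination of the derivatives of $h$ at $w_*$ of order at most $2j$. Its coefficients are smooth functions of the derivatives of $\Psi$ at $w_*$ of order at most $2j+2$, and $L_0h=\det(\Psi''(w_*)/2\pi i)^{-1/2}h(w_*)$.

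\begin{Proposition}\label{prop_high}
Take a family based at $(y_0,\omega_0\cdot dY)$. There are neighborhoods $W$ of $y_0$ and $\Omega\subset S^n$ of $\omega_0$ with the following property. If $\chi\in C_c^\infty(W)$, $\omega\in\Omega$, $\lambda\geq1$ and $\alpha$ is near $1$ in $C^\ell$, then there is $\psi\in C_c(B)$ with
\[
\abs\psi\leq C\lambda^{d/2},\qquad\abs{R_\alpha^*\psi-\chi e^{i\lambda\omega\cdot Y}}\leq C\lambda^{-(n+3)/2}\ \text{ on }M .
\]
The constant $C$ does not depend on $\omega$, $\lambda$ or $\alpha$.
\end{Proposition}

\begin{proof}
We work in case (R). Put $k=2n+2$, so that $k-d/2\geq(n+3)/2$ and $u_\alpha$ is bounded in $C^{4k}$. Let
\[
\psi(z)=\lambda^{d/2}\int e^{i\lambda\Phi(x',z)}\rho(x',z)\,b\big(x',u_\alpha(x',z)\big)\,dx',
\]
where $\rho\in C_c^\infty(\mR^n\times B)$ equals $1$ near the origin and $b$ is to be determined. Note that $\im\Phi=\abs\eta^2/2\geq0$.

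Let $W_1$ be an open neighborhood of $y_0$ on which Lemma \ref{lem_phase}(i) applies. Cover $M\setminus W_1$ by finitely many open sets on each of which either $H_y$ avoids a fixed neighborhood of $0$, or Lemma \ref{lem_phase}(ii) applies. Take $\supp\rho$ inside all the neighborhoods of the origin that occur. For $y\in M\setminus W_1$, either $R_\alpha^*\psi(y)=0$ or $k$ integrations by parts in $s$ give
\[
R_\alpha^*\psi(y)=O\big(\lambda^{d/2-k}\norm b_{C^k}\big).
\]
For $y\in W_1$, formula \eqref{eq_sp} gives
\[
R_\alpha^*\psi(y)=e^{i\lambda\omega\cdot Y(y)}\sum_{j<k}\lambda^{-j}P_jb(y)+O\big(\lambda^{d/2-k}\norm b_{C^{2k}}\big).
\]
At the critical point $(x',u_\alpha(x',z))=y$. Therefore $P_j$ is a differential operator of order at most $2j$, and its coefficients are bounded in $C^{4k-2j-2}$. The operator $P_0$ is multiplication by the value of $\rho\,m\det(\Psi''/2\pi i)^{-1/2}$ at $w_*$. This is bounded away from zero when $y$ is in a smaller neighborhood $W$ and $(\omega,\alpha)$ is near $(\omega_0,1)$. Set
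\[
b=\sum_{j<k}\lambda^{-j}b_j,\qquad b_0=P_0^{-1}\chi,\qquad b_j=-P_0^{-1}\sum_{l<j}P_{j-l}b_l .
\]
By induction $b_j$ is supported in $\supp\chi$ and bounded in $C^{4k-2j-2}\subset C^{2k}$. Hence $\sum_{j<k}\lambda^{-j}P_jb=\chi+O(\lambda^{-k})$, and the proposition follows.
\end{proof}

\subsection{Injectivity at the analytic metric}

We prove injectivity in its dual form.

\begin{Proposition}\label{prop_dense}
The functions $R_1^*\psi$, taken over all families and all $\psi\in C_c(B)$, span a dense subspace of $L^2(M)$.
\end{Proposition}

\begin{proof}
Suppose that $\beta\in L^2(M)$ is nonzero and that all the integrals $\int\beta\,R_1^*\psi\,dV$ vanish. Extend $\beta$ by zero. By ampleness every point of $M$ is joined by a path to $\tM\setminus M$, so $\supp\beta$ has a boundary point. Take $y_*\notin\supp\beta$ close to it, and let $y_0\in\supp\beta$ be nearest to $y_*$. Choose an analytic chart $Y$ centered at $y_0$ whose last coordinate is $\dist(\cdot,y_*)-\dist(y_0,y_*)$. Then
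\begin{equation}\label{eq_side}
Y_{n+1}\geq0\quad\text{on }\supp\beta .
\end{equation}
Let $\omega_0=(0,\dots,0,1)$, take a family based at $(y_0,dY_{n+1})$, and work in case (C). We show that $\beta=0$ near $y_0$, which is a contradiction. Throughout, $\lambda$ is large.

\smallskip
\emph{Step 1: the test function.}
For $\omega=\omega_0$, \eqref{eq_normal} gives, up to terms of third order,
\[
\Phi=\kappa s+\kappa\,\theta\cdot x'+q_1(z)+q_2(x',s)+\tfrac i2\,\eta\cdot\eta .
\]
Here $q_1$ is a real quadratic form, and $q_2$, the quadratic part of $\varphi$, has positive definite imaginary part. To gain decay in $\theta$ we put
\[
\widetilde\Phi(x',z)=\Phi(x'+i\tau\kappa\theta,z),\qquad\tau>0 .
\]
For real $(x',z)$ the quadratic part of $\im\widetilde\Phi$ is
\[
\tau\kappa^2\abs\theta^2+\im q_2(x',s)+\tfrac12\abs\eta^2+O\big(\tau\abs\theta(\abs{x'}+\abs s)+\tau^2\abs\theta^2\big).
\]
Fix $\tau$ so small that this is positive definite. Then fix $\rho\in C_c^\infty(\mR^n\times B)$, equal to $1$ near the origin, such that
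\begin{equation}\label{eq_positive}
\im\widetilde\Phi\geq c(\abs{x'}^2+\abs z^2)\quad\text{on }\supp\rho\text{ when }\omega=\omega_0 .
\end{equation}
For complex $\omega$ near $\omega_0$ let
\[
\psi(z)=\lambda^{d/2}\int e^{i\lambda\widetilde\Phi(x',z)}\rho(x',z)\,dx' .
\]

In the rest of the proof $\Psi$ is the restriction of $\widetilde\Phi$ to $\mR^n\times H_y$. In the situation of Lemma \ref{lem_phase}(i) we have only made a complex linear change of $w$. So there is still a small critical point $w_*$, holomorphic in $(y,\omega)$, with critical value $\varphi(y)$. Part (ii) also remains true, since $d\widetilde\Phi(0)=d\Phi(0)$ for $\omega=\omega_0$. By \eqref{eq_positive}, the complement of any given neighborhood of the origin contributes $O(e^{-c\lambda})$ to $R_1^*\psi(y)$, provided that $\omega$ is close enough to $\omega_0$.

\smallskip
\emph{Step 2: $R_1^*\psi$ near $y_0$.}
We claim that there is $r_0\in(0,1)$ such that
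\begin{equation}\label{eq_near}
R_1^*\psi=e^{i\lambda\omega\cdot Y-\lambda\abs Y^2/2}\,a_\lambda(Y,\omega)+O(e^{-c\lambda})\quad\text{for }\abs Y,\ \abs{\omega-\omega_0}\leq r_0,
\end{equation}
where $a_\lambda(\cdot,\omega)$ is holomorphic on the polydisc of radius $r_0$ and satisfies $C^{-1}\leq\abs{a_\lambda}\leq C$ there.

Take a small closed ball $D\subset\mR^d$ about $w=0$ on which $\rho=1$. By \eqref{eq_positive} we may assume that $\im\Psi''\geq cI$ on a complex neighborhood of $D$ for all complex $(y,\omega)$ near $(y_0,\omega_0)$. If $(y,\omega)$ is close enough to $(y_0,\omega_0)$, then $\im\Psi$ has a positive lower bound on the cylinder $\p D+[0,1]w_*$. Apply Stokes' theorem to the closed form $e^{i\lambda\Psi}m\,dw$. It allows us to replace $D$ by $D+w_*$ with an exponentially small error. This gives \eqref{eq_near} with the holomorphic function
\[
a_\lambda=\lambda^{d/2}\int_De^{i\lambda(\Psi(w_*+w)-\Psi(w_*))}m(w_*+w)\,dw .
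\]
The integrand is $O(e^{-c\lambda\abs w^2})$. After the substitution $w\mapsto\lambda^{-1/2}w$ we see that $a_\lambda$ converges uniformly to $m(w_*)\det(\Psi''(w_*)/2\pi i)^{-1/2}\neq0$. This proves the claim.

\smallskip
\emph{Step 3: $R_1^*\psi$ away from $y_0$.}
For each $r\in(0,r_0)$ there is $c_r>0$ such that
\begin{equation}\label{eq_far}
R_1^*\psi=O(e^{-c_r\lambda})\quad\text{on }M\setminus\{\abs Y<r\},\text{ for }\abs{\omega-\omega_0}\leq c_r .
\end{equation}
By compactness it suffices to prove this near a given $y_1\in M\setminus\{y_0\}$. If $y_1\notin\Sigma$, then $H_y$ stays away from $0$ and \eqref{eq_positive} applies. If $y_1\in\Sigma$, take a small ball $D$ about the origin in the coordinates of Lemma \ref{lem_phase}(ii). At $(y_1,\omega_0)$ we have $\im\Psi\geq0$ on $D$ and $\im\Psi>0$ on $\p D$. Translate $D$ in the $s$ variable by a small positive multiple of $i\kappa$. This strictly increases $\im\Psi$, so $\im\Psi$ has a positive lower bound on the translated ball and on the connecting cylinder. The bound persists for $(y,\omega)$ near $(y_1,\omega_0)$, and Stokes' theorem gives \eqref{eq_far}.

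\smallskip
\emph{Step 4: removing the amplitude.}
By Cauchy's inequalities,
\[
\frac{a_\lambda(Y,\omega)}{a_\lambda(0,\omega)}=1+\sum_{\nu\neq0}a_{\lambda,\nu}(\omega)Y^\nu,\qquad\abs{a_{\lambda,\nu}(\omega)}\leq C_0r_0^{-\abs\nu}.
\]
Fix $r\in(0,r_0)$ so small that $C_0\sum_{\nu\neq0}(2er/r_0)^{\abs\nu}\leq\frac12$. For integrable $h$ supported in $\{\abs Y\leq r\}$ define
\[
\cT h(\omega)=\int e^{i\lambda\omega\cdot Y}h\,dY,\qquad\norm h_*=\sup_{\omega\in\mC^{n+1}}e^{-2r\lambda\abs{\omega-\omega_0}}\abs{\cT h(\omega)} .
\]
The supremum is finite, because
\begin{equation}\label{eq_trivial}
\abs{\cT h(\omega)}\leq\norm h_{L^1}e^{r\lambda\abs{\omega-\omega_0}} .
\end{equation}
Since $\cT(Y_jh)=(i\lambda)^{-1}\p_{\omega_j}\cT h$, Cauchy's inequality on circles of radius $(2r\lambda)^{-1}$ gives
\begin{equation}\label{eq_cauchy}
\norm{Y_jh}_*\leq2er\norm h_* .
\end{equation}

Define $\beta_0$ by $\beta_0\,dY=\mathbf 1_{\{\abs Y\leq r\}}\beta\,dV$, and let $h=e^{-\lambda\abs Y^2/2}\beta_0$. Insert \eqref{eq_near} and \eqref{eq_far} in $\int\beta\,R_1^*\psi\,dV=0$. After decreasing $c_r$ we get
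\[
\cT h(\omega)+\sum_{\nu\neq0}a_{\lambda,\nu}(\omega)\,\cT(Y^\nu h)(\omega)=O(e^{-c_r\lambda})\quad\text{for }\abs{\omega-\omega_0}\leq c_r .
\]
Use this identity and \eqref{eq_cauchy} when $\abs{\omega-\omega_0}\leq c_r$, and use \eqref{eq_trivial} for all other $\omega$. The result is
\[
\norm h_*\leq\tfrac12\norm h_*+Ce^{-rc_r\lambda}.
\]
Thus $\norm h_*\leq2Ce^{-rc_r\lambda}$, and there is $c_0>0$ such that
\begin{equation}\label{eq_fbi}
\abs{\cT h(\omega)}\leq Ce^{-c_0\lambda}\quad\text{for }\abs{\omega-\omega_0}\leq3c_0 .
\end{equation}

\smallskip
\emph{Step 5: the maximum principle.}
Let $0<\eps\leq c_0$, and let $p\in\mR^{n+1}$ with $\abs p\leq\eps$. Consider the holomorphic function $G(\zeta)=\cT h(\zeta\omega_0-ip)$ on the half-plane $\im\zeta\geq-\eps$. By \eqref{eq_side},
\[
\abs{G(\zeta)}\leq\int e^{\lambda(2\eps\abs Y-\abs Y^2/2)}\abs{\beta_0}\,dY\leq Ce^{2\eps^2\lambda}.
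\]
On the boundary segment $\abs{\re\zeta-1}\leq c_0$ we have $\abs G\leq Ce^{-c_0\lambda}$ by \eqref{eq_fbi}. The harmonic measure of this segment at $\zeta=0$ is at least $c_1\eps$, with $c_1>0$ independent of $\eps$. As $\log\abs G$ is subharmonic and bounded above,
\[
\abs{G(0)}\leq Ce^{(2\eps^2-c_0c_1\eps)\lambda}.
\]
Fix $\eps$ so that the exponent is negative. Then
\[
\lambda^{\frac{n+1}2}\int e^{-\lambda\abs{Y-p}^2/2}\beta_0\,dY=\lambda^{\frac{n+1}2}e^{-\lambda\abs p^2/2}\,G(0)\to0
\]
as $\lambda\to\infty$, uniformly for $\abs p\leq\eps$. The left side converges in $L^1$ to $(2\pi)^{\frac{n+1}2}\beta_0(p)$. Hence $\beta=0$ near $y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_linear}}

At each $y_0\in M$ choose an analytic chart. Cover $S^n$ by finitely many of the sets $\Omega$ of Proposition \ref{prop_high}, and intersect the corresponding sets $W$. Finitely many of these intersections cover $M$. We obtain charts $Y^{(l)}$, functions $\chi_l$ with $\sum\chi_l=1$ on $M$, and finitely many families, such that Proposition \ref{prop_high} applies to each $\chi_le^{i\xi\cdot Y^{(l)}}$, $\abs\xi\geq1$, with one of these families. Put
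\[
\hat\beta_l(\xi)=\int\chi_le^{i\xi\cdot Y^{(l)}}\beta\,dV,\qquad\mathcal D=\sum_j\norm{R_{j,\alpha}\beta}_{L^1}.
\]
By Plancherel's theorem, $\norm\beta_{L^2}\leq C_1\max_l\norm{\hat\beta_l}_{L^2}$. Let $\vartheta=1/(4C_1)$.

Proposition \ref{prop_high} and \eqref{eq_adjoint} give
\[
\abs{\hat\beta_l(\xi)}\leq C\abs\xi^{d/2}\mathcal D+C_2\abs\xi^{-(n+3)/2}\norm\beta_{L^2},\qquad\abs\xi\geq1 .
\]
Fix $\Lambda_0\geq1$ so large that $C_2\abs\xi^{-(n+3)/2}$ has $L^2$ norm at most $\vartheta$ on $\{\abs\xi\geq\Lambda_0\}$. Let $\vartheta'>0$ be the constant whose $L^2$ norm on $\{\abs\xi\leq\Lambda_0\}$ is $\vartheta$.

The functions $\chi_le^{i\xi\cdot Y^{(l)}}$ with $\abs\xi\leq\Lambda_0$ form a compact subset of $L^2(M)$. By Proposition \ref{prop_dense}, this set has a finite $\vartheta'/2$-net consisting of finite sums of functions $R_1^*\psi$. Add the finitely many families that occur to our collection, thereby enlarging $\mathcal D$. By \eqref{eq_continuity}, the same sums with $R_\alpha^*$ in place of $R_1^*$ form a $\vartheta'$-net when $\alpha$ is near $1$. Hence
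\[
\abs{\hat\beta_l(\xi)}\leq C\mathcal D+\vartheta'\norm\beta_{L^2},\qquad\abs\xi\leq\Lambda_0 .
\]

We use these two bounds for $\abs\xi\leq\Lambda$, and the $H^\ell$ norm of $\beta$ for $\abs\xi\geq\Lambda$. Since $(d+n+1)/2\leq2n+1$, we obtain
\[
\norm{\hat\beta_l}_{L^2}\leq C\Lambda^{2n+1}\mathcal D+2\vartheta\norm\beta_{L^2}+C\Lambda^{-\ell}\norm\beta_{H^\ell}.
\]
As $2\vartheta C_1=\frac12$, the middle term can be absorbed. \qed

\subsection{Proof of Theorem \ref{thm_main}}

We carry out the interpolation argument of \cite{SU} directly. Take the families of Theorem \ref{thm_linear}, and put
\[
\beta=\alpha_1^{n/2}-\alpha_2^{n/2},\qquad E=\norm\beta_{H^\sigma(\tM)},\qquad\mathcal E=\sum_j\norm{\FF_j(\alpha_1)-\FF_j(\alpha_2)}_{L^2}.
\]
The function $\beta$ is supported in $M$. It equals $\alpha_1-\alpha_2$ times a function that is close to $n/2$ in $C^\ell$. Thus $E$ is comparable to $\norm{\alpha_1-\alpha_2}_{H^\sigma(\tM)}$, and $E\leq C\norm\beta_{H^\ell}\leq C\eps$. We may therefore assume that $0<E^2\leq\frac12$ and $\mathcal E\leq\frac12$.

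Since $H^\sigma\subset C^3$, Lemma \ref{lem_linearize} gives $\sum_j\norm{R_{j,\alpha_1}\beta}_{L^1}\leq C(\mathcal E+E^2)$. Note that $\sigma+2n+1\leq4n+4=\ell/4$. Interpolation and Theorem \ref{thm_linear} yield, for all $\Lambda\geq1$,
\[
E\leq C\Lambda^\sigma\norm\beta_{L^2}+C\Lambda^{\sigma-\ell}\norm\beta_{H^\ell}\leq C\Lambda^{\ell/4}(\mathcal E+E^2)+C\Lambda^{-3\ell/4}.
\]
Choosing $\Lambda^\ell=(\mathcal E+E^2)^{-1}$, we get
\[
E\leq C\mathcal E^{3/4}+CE^{3/2}.
\]
Since $E\leq C\eps$, the last term is absorbed when $\eps$ is small. \qed

\appendix

\section{Dependence of minimal graphs on the data}\label{app_ift}

We use Morrey's theorem \cite{Morrey}: a $C^{2,\gamma}$ solution of an analytic nonlinear second order system is analytic in the interior, if the system is elliptic along that solution.

\begin{proof}[Proof of Proposition \ref{prop_graphs}]
The Euler--Lagrange expression $\mathcal L_\alpha(u)$ of $A_\alpha$ is a smooth function of $x$, of the $2$-jet of $u$, and of the $1$-jet of $\alpha$ at $(x,u(x))$. The composition $(a,u)\mapsto a(\cdot,u(\cdot))$ is of class $C^r$ from $C^{j+r}\times C^j$ to $C^j$. This follows by induction on $r$: the map is continuous for $r=0$, it is linear in $a$, and its derivative in $u$ is multiplication by $\p_ta(\cdot,u)$. Taking $j=k-1$ with $k\geq2$, we find that
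\[
(\alpha,z,u)\mapsto\Big(\mathcal L_\alpha(u),\ u|_{\p\Sigma}-\sum z_jf_j\Big)
\]
is of class $C^r$ near $(1,0,0)$, as a map
\[
C^{k+r}(\tM)\times\mR^N\times C^{k,\gamma}(\Sigma)\to C^{k-2,\gamma}(\Sigma)\times C^{k,\gamma}(\p\Sigma).
\]
Its derivative in $u$ at that point is $v\mapsto(Qv,v|_{\p\Sigma})$. This is an isomorphism by admissibility and Schauder theory. The implicit function theorem with $(k,r)=(2,1)$ gives existence, uniqueness, (a), and the identities in (c). With $k=r=8n+8$ it gives (b).

For $\alpha=1$ the map extends holomorphically to small complex $z$ and $u$, so $u_1$ is holomorphic in $z$. As a function of $(x,\re z,\im z)$ it therefore solves
\[
\mathcal L_1(u)-\Delta_{\re z}u-\Delta_{\im z}u=0 .
\]
For small $z$ this is an analytic elliptic system for $(\re u,\im u)$. By Morrey's theorem $u_1$ is jointly analytic.
\end{proof}

\section{Avoiding the Dirichlet eigenvalue zero}\label{app_ev}

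The counting argument below is familiar from the Morse index theorem \cite{Smale}. A version of it is also used in \cite[Appendix C]{BLST}.

\begin{proof}[Proof of Proposition \ref{prop_admissible}]
Let $S$ be the component of $y_0$ in $\Sigma\setminus(\p\Sigma\cup\p\tM)$. It is noncompact, it is analytic by Morrey's theorem, and $S\cap M$ is compact. Every connected analytic manifold has a proper analytic embedding in a Euclidean space \cite{Grauert}, so there is a proper analytic function $\varrho\geq0$ on $S$. For a regular value $c>\max_{S\cap M}\varrho$, let $\Sigma_c$ be the component of $y_0$ in $\{\varrho\leq c\}$. It is compact, and its boundary is nonempty, analytic and disjoint from $M$.

Fix such a value $c_*$. Suppose that $c_1<\dots<c_k<c_*$ are such values and that no $\Sigma_{c_j}$ is admissible. Choose nonzero Jacobi fields $\phi_j\in H_0^1(\Sigma_{c_j})$ and extend them by zero. They are linearly independent, because $\phi_j$ is analytic in the interior of $\Sigma_{c_j}$ and so cannot vanish identically outside $\Sigma_{c_{j-1}}$. For $l\leq j$ we have $\phi_l\in H_0^1(\Sigma_{c_j})$, and hence
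\[
\int\big(\langle d\phi_l,d\phi_j\rangle+q\,\phi_l\phi_j\big)=0 .
\]
On the span of the $\phi_j$ it follows that $\norm{d\phi}_{L^2}^2\leq\norm q_{L^\infty(\Sigma_{c_*})}\norm\phi_{L^2}^2$. Since $H_0^1(\Sigma_{c_*})$ embeds compactly in $L^2$, this bounds $k$. By Sard's theorem there are infinitely many regular values between $\max_{S\cap M}\varrho$ and $c_*$, so some $\Sigma_c$ is admissible.
\end{proof}

\end{document}
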